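# Global regularity and blow-up for Leggett's equations of spin transport in Fermi liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regularity problem for Leggett's equations, which couple the spin density and the spin current of a Fermi liquid, is settled in three and more space dimensions. For arbitrarily large smooth data and small Knudsen number, the solution is global and smooth. It converges, uniformly in time, to the solution of the Leggett–Rice diffusion equation. On the other hand, for every Knudsen number there are smooth data that blow up in finite time with an explicit self-similar profile. The existence proof separates the longitudinal from the transverse spin current, which yields a scalar heat equation for the squared modulus of the spin density. The blow-up proof uses the fact that the collisionless system contains the wave map equation. Both results hold for spins with values in any nonabelian compact Lie algebra.

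## 1. Introduction

This paper concerns the equations of Leggett [Le] for the spin density $M$ and the spin currents $J=(J_1,\dots,J_d)$ of a normal Fermi liquid. In the frame rotating with a uniform magnetic field, and on the diffusive time scale, they are

$$\partial_tM+\operatorname{div}J=0,\qquad \varepsilon^2\partial_tJ_k+\partial_kM+\mu[M,J_k]=-J_k,\quad k=1,\dots,d.\tag{1}$$

Here $\varepsilon>0$ is the Knudsen number and $\mu\in\mathbb R$ is the spin-rotation parameter. The unknowns take values in a compact Lie algebra $\mathfrak g$, that is, a finite-dimensional real Lie algebra with a scalar product for which each map $\operatorname{ad}_a=[a,\cdot\,]$ is skew-symmetric. For spin one-half, $\mathfrak g=\mathbb R^3$ and $[a,b]=a\times b$. Gases with $N$ spin states correspond to $\mathfrak{su}(N)$. Unless stated otherwise, $x$ lies in the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

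The bracket in (1) describes the precession of the current about the exchange field generated by $M$. The right-hand side accounts for collisions. Setting $\varepsilon=0$ gives the equation of Leggett and Rice [LR],

$$\partial_tM=\operatorname{div}\big(D(M)\nabla M\big),\qquad D(M)=(I+\mu\operatorname{ad}_M)^{-1}.\tag{2}$$

We ask whether smooth solutions of (1) and (2) stay smooth. The basic estimate for (1) controls only the $L^2$ norm of $(M,\varepsilon J)$, which is supercritical for $d\ge3$. Equation (2) is a strongly coupled parabolic system, and such systems need not have regular solutions.

### 1.1. State of the art

System (1) is a two-moment closure of Silin's kinetic equation [Si]. Analogous equations for polarized gases are due to Lhuillier and Laloë [LL]. These models are used to interpret experiments on helium-3 and ultracold atoms; see the review [ET]. The physical literature provides special solutions, linear stability analyses, and simulations. It shows that longitudinal currents can be unstable [Ca] and that domain walls form [RB]. We know of no earlier large-data regularity theorem for (1) in several dimensions, no example of a singularity, and no rigorous passage from (1) to (2).

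The mathematical work on spin diffusion known to us mostly treats precession about a field other than the spin density itself. El Hajj [EH] and Possanner and Negulescu [PN] derived such models from linear kinetic equations. Jüngel, Negulescu, and Shpartko [JNS] obtained $L^\infty$ bounds for a constant precession axis, by splitting the spin density into parallel and perpendicular parts. We use this splitting for the current, with the unknown $M$ as the axis.

For parabolic systems, Hölder continuity is known near points of small mean oscillation [GG]. Wiegner [Wi] proved regularity everywhere for a class of systems in which a convex function of the solution obeys a scalar differential inequality; see also [LN, Tr]. Our treatment of (2) follows this strategy. Global solutions of a relaxation system are constructed from those of its parabolic limit in [BNP, PR], for the Navier–Stokes equations.

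Self-similar blow-up of wave maps was discovered by Shatah [Sh], and the explicit solution is due to Turok and Spergel [TS]. Its stability is studied in [Do, Gl, DM], and perturbed targets are treated in [DSW]. These results do not cover (1), since collisions destroy the wave map structure. We use similarity variables as in [Do] and intersections of homogeneous Sobolev spaces as in [Gl]. As in [MRRS], finitely many unstable modes are removed without being computed.

### 1.2. Various formulations

Each part of the analysis has its own variables.

*1. Kinetic form.* Let $H$ be a real separable Hilbert space with a unit vector $\mathbf 1$, and let $A_1,\dots,A_d$ be bounded symmetric operators on $H$ with

$$\langle A_k\mathbf 1,\mathbf 1\rangle=0,\qquad\langle A_j\mathbf 1,A_k\mathbf 1\rangle=\delta_{jk}.$$

For $f$ with values in $H\otimes\mathfrak g$, set $M=\langle f,\mathbf 1\rangle\in\mathfrak g$, $\Pi f=f-M\mathbf 1$, and $\mathcal A=\sum_kA_k\partial_k$. We consider

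$$\varepsilon^2\partial_tf+\varepsilon\mathcal Af+\mu[M,f]+\Pi f=0,\tag{3}$$

where the bracket acts on the factor $\mathfrak g$. Note that $[M,f]=[M,\Pi f]$.

System (1) is the case $H=\mathbb R^{1+d}$, $\mathbf 1=(1,0,\dots,0)$, $f=(M,\varepsilon J)$, where $A_k$ exchanges the components $0$ and $k$ and annihilates the others. Another case is Silin's equation with a relaxation-time collision term and a Landau parameter $F>-1$:

$$\varepsilon^2\partial_tf+\varepsilon\sqrt{\tfrac d{1+F}}\;v\cdot\nabla(f+FM)+\mu[M,f]=M-f,\qquad M=\int_{S^{d-1}}f\,dv.\tag{4}$$

Here $dv$ is the normalized measure, and $H=L^2(S^{d-1})$ carries the scalar product $(1+F)^{-1}(\int fg+F\int f\int g)$.

The operator $\mathcal A$ generates a unitary group on $H^n$, and $\|[M,f]\|_{H^n}\le C\|f\|_{L^\infty}\|f\|_{H^n}$ for integers $n>d/2$. Hence smooth data determine a unique maximal smooth solution of (3), which can be continued as long as it is bounded. The same holds on $\mathbb R^d$ for compactly supported data.

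*2. Longitudinal and transverse currents.* For $\mathfrak g=\mathbb R^3$, split a vector $\xi$ into its parts parallel and perpendicular to $M$. Then

$$D(M)\xi=\xi_\parallel+\frac{\xi_\perp-\mu M\times\xi_\perp}{1+\mu^2|M|^2}.$$

Thus the longitudinal current obeys Fick's law. For any $\mathfrak g$, write $\xi=\zeta+\mu[M,\zeta]$ with $\zeta=D(M)\xi$. Skew-symmetry gives, for $|M|\le L$,

$$M\cdot D(M)\xi=M\cdot\xi,\qquad \lambda|\xi|^2\le\xi\cdot D(M)\xi=|D(M)\xi|^2\le|\xi|^2,\tag{5}$$

where $\lambda>0$ depends only on $L$, $\mu$, and $\mathfrak g$. Consequently, solutions of (2) satisfy

$$(\partial_t-\Delta)\tfrac12|M|^2=-|J|^2,\qquad J=-D(M)\nabla M.\tag{6}$$

*3. Chiral fields.* With $t=\varepsilon t'$, $u_0=\mu M/\varepsilon$, $u_k=\mu J_k$, and $\nu=1/\varepsilon$, system (1) becomes

$$\partial_{t'}u_0+\sum_k\partial_ku_k=0,\qquad\partial_{t'}u_k+\partial_ku_0+[u_0,u_k]=-\nu u_k .$$

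For $\nu=0$, every wave map $g$ into the Lie group gives a solution $u_0=g^{-1}\partial_{t'}g$, $u_k=-g^{-1}\partial_kg$. Such variables are familiar from the hydrodynamics of spin glasses [HS]. For these solutions, the curvature $G_{jk}=\partial_ju_k-\partial_ku_j-[u_j,u_k]$ vanishes. In general,

$$\partial_{t'}G_{jk}+[u_0,G_{jk}]+\nu G_{jk}=\nu[u_j,u_k].$$

Collisions therefore create curvature, and we have to work with the full first-order system.

### 1.3. Main results

We begin with the limit equation.

**Theorem 1 (Global solutions of the diffusion equation).** *Let $d\ge1$ and $M_0\in C^\infty(\mathbb T^d;\mathfrak g)$. Then (2) has a unique global smooth solution $\bar M$ with $\bar M(0)=M_0$. It satisfies $|\bar M|\le\max|M_0|$, and there is $\kappa>0$ such that, for all $n$,*

$$\Big\|\bar M(t)-\int_{\mathbb T^d}M_0\,dx\Big\|_{H^n}\le C_ne^{-\kappa t},\qquad t\ge0.$$

By (6), the integral of $|\nabla M|^2$ against any backward heat kernel is bounded. Hence the oscillation of $M$ is small on one of a bounded number of dyadic scales, and this suffices for regularity.

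The next theorem applies to both (1) and (4). The data need not be small or close to local equilibrium.

**Theorem 2 (Global solutions for small Knudsen number).** *Let $M_0$ and $\bar M$ be as in Theorem 1, let $n>d/2$ be an integer, and let $\Lambda>0$. There are $\varepsilon_0,C>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$, and $f_0$ is smooth with $\langle f_0,\mathbf 1\rangle=M_0$ and $\|f_0\|_{H^{n+1}}\le\Lambda$, then the solution of (3) with $f(0)=f_0$ is global and smooth. Moreover,*

$$\sup_{t\ge0}\|M(t)-\bar M(t)\|_{H^n}\le C\varepsilon .$$

In two cases, no condition on $\varepsilon$ is needed.

**Proposition 3 (Kinetic and one-dimensional equations).** *Let $F=0$, $\varepsilon>0$, and $f_0\in C^\infty(\mathbb T^d\times S^{d-1};\mathfrak g)$. Then the solution of (4) is global, and $|f|\le\max|f_0|$. In particular, for $d=1$ all smooth solutions of (1) are global.*

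For Leggett's equations in three dimensions, the condition on $\varepsilon$ cannot be removed. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$, and define $Z=(Z_0,\dots,Z_3)$ by

$$Z_0(y)=\frac{4y}{1+|y|^2},\qquad Z_k(y)=-4\,\frac{(1-|y|^2)e_k+2y_ky+2e_k\times y}{(1+|y|^2)^2}.\tag{7}$$

These are the chiral variables of the wave map in [Sh, TS].

**Theorem 4 (Finite-time blow-up).** *There are absolute constants $\delta_0,\omega,R,C>0$ with the following property. Let $\mathfrak g=\mathbb R^3$, $\mu\ne0$, $\varepsilon>0$, $0<\delta\le\delta_0$, and $T=\delta\varepsilon^2$. Then (1) has a solution $f=(M,\varepsilon J)\in C^\infty(\mathbb R^3\times[0,T))$, supported in $|x|\le R\delta\varepsilon$, such that*

$$\sup_{y\in\mathbb R^3}\Big|\frac{\mu(T-t)}{\varepsilon^2}\,f\Big(\frac{T-t}{\varepsilon}\,y,\,t\Big)-Z(y)\Big|\le C\Big(1-\frac tT\Big)^\omega .\tag{8}$$

*In particular, $(T-t)\|M(t)\|_{L^\infty}\to2\varepsilon^2/|\mu|$ as $t\to T$.*

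*Consequently, for all $d\ge3$, $\varepsilon>0$, $\mu\neq0$, and nonabelian $\mathfrak g$, some smooth solution of (1) on $\mathbb T^d$ blows up in finite time.*

By (8), the initial data are bounded by $C/(|\mu|\delta)$, independently of $\varepsilon$. Thus $\varepsilon_0$ in Theorem 2 cannot be chosen in terms of the $L^\infty$ norm of the data alone. Proposition 3 shows that, at least for $F=0$, the singularity is produced by the moment closure. We do not decide whether (1) can blow up for $d=2$, nor whether the blow-up occurs for an open set of data.

Section 2 contains the proofs of Theorems 1 and 2 and of Proposition 3. Theorem 4 is proved in Section 3. The appendix supplies a decay lemma used for Theorem 1.

## 2. Existence of global solutions

### 2.1. Proof of Theorem 1

By (5), system (2) is strongly parabolic. It has a unique smooth solution $M$ on a maximal interval $[0,T_*)$, and $T_*=\infty$ if all spatial derivatives stay bounded [Ta, Chapter 15]. We regard $M$ as a periodic function on $\mathbb R^d$.

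*Step 1: Consequences of the scalar equation.* The maximum principle for (6) gives $|M|\le L:=\max|M_0|$, so (5) holds with a fixed $\lambda$. Let $\Gamma$ be the heat kernel. Duhamel's formula for (6) shows that

$$\int_0^{t_0}\!\!\int_{\mathbb R^d}\Gamma(x-x_0,t_0-t)\,|\nabla M|^2\,dx\,dt\le\frac{L^2}{2\lambda}\qquad\text{for all }x_0\text{ and }t_0<T_*.\tag{9}$$

*Step 2: A scale with small oscillation.* Fix $r_0>0$ with $4r_0^2<T_*$, and let $2r_0^2\le t_0<T_*$. Set

$$Q_r=B_r(x_0)\times(t_0-r^2,t_0),\qquad E(r)=\frac1{|Q_r|}\int_{Q_r}|M-M_{Q_r}|^2,$$

where $M_{Q_r}$ is the mean over $Q_r$. We claim that for every $\eta>0$ there is $N$, independent of $(x_0,t_0)$, such that $E(r)\le\eta$ for some $r\in[2^{-N}r_0,r_0]$.

Let $K\ge1$, and let $C_K$ denote constants depending only on $K,L,\lambda,d$. The intervals $I_r=(t_0-2r^2,t_0-r^2)$ with $r=2^{-j}r_0$, $0\le j<N$, are disjoint. On $B_{Kr}(x_0)\times I_r$, the kernel in (9) is at least $r^{-d}/C_K$. Hence, for one of these radii and some $t_1\in I_r$,

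$$\int_{B_{Kr}(x_0)}|\nabla M(t_1)|^2dx\le\frac{C_K}N\,r^{d-2}.$$

Let $b$ be the mean of $M(t_1)$ over this ball, and let $\psi(x)=e^{-|x-x_0|/r}$. Poincaré's inequality and $|M-b|\le2L$ give

$$\int_{\mathbb R^d}|M(t_1)-b|^2\psi\,dx\le r^d\beta,\qquad\beta=\frac{C_K}N+4L^2\int_{|y|>K}e^{-|y|}dy .$$

This bound propagates forward in time. Indeed, by (5) and $|\nabla\psi|\le\psi/r$,

$$\frac d{dt}\int|M-b|^2\psi\le-2\int|J|^2\psi+\frac2r\int|M-b|\,|J|\,\psi\le\frac1{2r^2}\int|M-b|^2\psi .$$

Since $t_0-t_1\le2r^2$ and $\psi\ge e^{-1}$ on $B_r(x_0)$, we obtain $E(r)\le e^2\beta/|B_1|$. The claim follows by choosing first $K$ and then $N$ large.

*Step 3: Uniform estimates.* Take $\eta$ and $\theta$ from Lemma 6 in the appendix, and $r$ from Step 2. Iterating the lemma gives $E(\theta^jr)\le\theta^j\eta$ for all $j\ge0$. As $r\ge2^{-N}r_0$ and $M$ is bounded, we have $E(\rho)\le C\rho$ for all $\rho\le r_0$, uniformly in $(x_0,t_0)$. By Campanato's criterion, $M$ is bounded in $C^{1/2,1/4}(\mathbb T^d\times[2r_0^2,T_*))$.

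We use the following interior Schauder estimate [Sc]. If $\partial_tu=\operatorname{div}(a\nabla u+G)$, where $\xi\cdot a\xi\ge\lambda|\xi|^2$ and $a,G\in C^{\alpha,\alpha/2}$, then the $C^{\alpha,\alpha/2}$ norm of $\nabla u$ on a smaller cylinder is controlled by $\sup|u|$ and the Hölder norms of $a$ and $G$.

Each derivative $\partial_x^\gamma M$ solves such a system, with $a=D(M)$ and with $G$ depending only on derivatives of order at most $|\gamma|$. By induction, all spatial derivatives are bounded on $\mathbb T^d\times[3r_0^2,T_*)$. Hence $T_*=\infty$, and the bounds are uniform in time.

*Step 4: Decay.* The mean $M_\infty$ of $M$ is conserved, and

$$\frac d{dt}\|M-M_\infty\|_{L^2}^2\le-2\lambda\|\nabla M\|_{L^2}^2.$$

Poincaré's inequality gives exponential decay in $L^2$. Interpolating with the uniform $H^{2n}$ bound yields the decay in $H^n$. ∎

### 2.2. Proof of Theorem 2

Let $\varepsilon\le1$. All constants below are independent of $\varepsilon$ and $t$.

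*Step 1: An approximate solution.* Define

$$\bar J=-D(\bar M)\nabla\bar M,\qquad \bar g=\sum_k\bar J_k\,A_k\mathbf 1,\qquad \ell=e^{-\sigma}\exp(-\sigma\mu\operatorname{ad}_{M_0})\,\Pi f_0,\qquad\sigma=\frac t{\varepsilon^2}.$$

Both $\bar g$ and the initial layer $\ell$ lie in the range of $\Pi$. By Theorem 1 and (2), $\bar g$ and $\partial_t\bar g$ are $O(e^{-\kappa t})$ in every Sobolev norm. Since $\operatorname{ad}_{M_0}$ is skew-symmetric, the derivatives of order $j$ of $\exp(-\sigma\mu\operatorname{ad}_{M_0})$ are $O((1+\sigma)^j)$. Thus

$$\|\ell\|_{H^{n+1}}\le C(1+\sigma)^{n+1}e^{-\sigma}.$$

Set $f^a=\bar M\mathbf 1+\varepsilon\bar g+\ell$. We have the identities

$$\mathcal A(\bar M\mathbf 1)+\bar g+\mu[\bar M,\bar g]=0,\qquad\langle\mathcal A\bar g,\mathbf 1\rangle=\operatorname{div}\bar J=-\partial_t\bar M,\qquad\varepsilon^2\partial_t\ell+\ell+\mu[M_0,\ell]=0.$$

They imply

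$$\partial_tf^a+\varepsilon^{-1}\mathcal Af^a+\varepsilon^{-2}\big(\Pi f^a+\mu[\bar M,f^a]\big)=R_1+R_2,$$

where

$$R_1=\Pi\mathcal A\bar g+\varepsilon\partial_t\bar g,\qquad R_2=\varepsilon^{-1}\mathcal A\ell+\varepsilon^{-2}\mu[\bar M-M_0,\ell].$$

Let $b_\varepsilon(t)=\varepsilon^{-2}e^{-t/(2\varepsilon^2)}$, so that $\int_0^\infty b_\varepsilon\,dt=2$. Using $\|\bar M(t)-M_0\|_{H^n}\le Ct$, we find

$$R_1=\Pi R_1,\qquad\|R_1\|_{H^n}\le Ce^{-\kappa t},\qquad\|R_2\|_{H^n}\le C\varepsilon b_\varepsilon,\qquad\varepsilon^{-2}\|\ell\|_{H^n}\le Cb_\varepsilon.\tag{10}$$

*Step 2: The error equation.* Let $\phi=f-f^a$, $m=\langle\phi,\mathbf 1\rangle=M-\bar M$, and $h=\Pi\phi$. Then $\phi(0)=-\varepsilon\bar g(0)$ and

$$\partial_t\phi+\frac1\varepsilon\mathcal A\phi+\frac1{\varepsilon^2}\big(h+\mu[\bar M,h]+\mu[m,h]\big)=-\Big(\frac\mu\varepsilon[m,\bar g]+R_1\Big)-\Big(\frac\mu{\varepsilon^2}[m,\ell]+R_2\Big).\tag{11}$$

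The term $\mu[\bar M,h]$ is as large as the damping. To control it, we give less weight to higher derivatives. For $0<\vartheta\le1$, set

$$(\phi,\chi)_\vartheta=\sum_{|\alpha|\le n}\vartheta^{2|\alpha|}(\partial^\alpha\phi,\partial^\alpha\chi)_{L^2},\qquad\|\phi\|_\vartheta^2=(\phi,\phi)_\vartheta.$$

In $(\partial^\alpha[\bar M,h],\partial^\alpha h)_{L^2}$, the contribution of $[\bar M,\partial^\alpha h]$ vanishes by skew-symmetry. Every other contribution contains a factor $\partial^\beta h$ with $|\beta|<|\alpha|$. Hence

$$|\mu([\bar M,h],h)_\vartheta|\le C_1\vartheta\|h\|_\vartheta^2,$$

where $C_1$ depends on $\sup_t\|\bar M\|_{C^n}$ but not on $\vartheta$. We fix $\vartheta$ with $C_1\vartheta\le1/4$. From now on, constants may depend on $\vartheta$.

*Step 3: Energy estimate.* Take the scalar product of (11) with $\phi$. The transport term drops out, and terms in the range of $\Pi$ are paired only with $h$. The algebra property of $H^n$ and (10) give

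$$\frac12\frac d{dt}\|\phi\|_\vartheta^2+\Big(\frac34-C_2\|\phi\|_\vartheta\Big)\frac{\|h\|_\vartheta^2}{\varepsilon^2}\le Ce^{-\kappa t}(\|\phi\|_\vartheta+\varepsilon)\frac{\|h\|_\vartheta}\varepsilon+Cb_\varepsilon(\|\phi\|_\vartheta+\varepsilon)\|\phi\|_\vartheta .$$

As long as $C_2\|\phi\|_\vartheta\le1/4$, Young's inequality yields

$$\frac d{dt}\|\phi\|_\vartheta^2\le C\big(e^{-2\kappa t}+b_\varepsilon\big)\big(\|\phi\|_\vartheta^2+\varepsilon^2\big).$$

The coefficient is integrable over $(0,\infty)$, uniformly in $\varepsilon$. By Gronwall's lemma, $\|\phi\|_\vartheta\le C_3\varepsilon$. If $C_2C_3\varepsilon_0<1/4$, a continuity argument extends this bound to the whole existence interval. Thus $f$ is bounded and therefore global, and $\|m\|_{H^n}\le C\varepsilon$ for all times. ∎

### 2.3. Proof of Proposition 3

Along the characteristics $\dot x=\sqrt d\,v/\varepsilon$, equation (4) reads $\varepsilon^2\dot f=-\mu[M,f]-f+M$. The bracket generates an isometry of $\mathfrak g$. With $Y(t)=\sup_{x,v}|f|$, and using $|M|\le Y$, we obtain

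$$e^{t/\varepsilon^2}Y(t)\le Y(0)+\varepsilon^{-2}\int_0^te^{\tau/\varepsilon^2}Y(\tau)\,d\tau .$$

Gronwall's lemma gives $Y(t)\le Y(0)$, so the solution is global. For $d=1$, equation (4) with $F=0$ is system (1) for $f(\pm1)=M\pm\varepsilon J$. ∎

## 3. Finite-time blow-up

In this section we prove Theorem 4. Let $d=3$, $\mathfrak g=\mathbb R^3$, and $H=\mathbb R^4$.

*Step 1: Similarity variables.* Write

$$f(x,t)=\frac{\varepsilon^2}{\mu(T-t)}\,W(y,s),\qquad y=\frac{\varepsilon x}{T-t},\qquad s=\log\frac T{T-t},$$

with $W=(W_0,\dots,W_3)$. Since $T=\delta\varepsilon^2$, equation (3) becomes

$$\partial_sW+W+y\cdot\nabla W+\mathcal AW+[W_0,W]=-\delta e^{-s}\,\Pi W.\tag{12}$$

We check that $Z$ is a stationary solution for $\delta=0$. Put $r=|y|$ and $q=1+r^2$. Direct computation from (7) gives

$$(1+y\cdot\nabla)Z_0=\frac{8y}{q^2}=-\sum_k\partial_kZ_k,$$

which is the component $0$ of the equation. For $k=1,2,3$,

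$$\begin{aligned}
(1+y\cdot\nabla)Z_k&=-4q^{-3}\big((1-6r^2+r^4)e_k+(6-2r^2)y_ky+4(1-r^2)\,e_k\times y\big),\\
\partial_kZ_0&=-4q^{-3}\big(-q^2e_k+2q\,y_ky\big),\\
Z_0\times Z_k&=-4q^{-3}\big(8r^2e_k-8y_ky-4(1-r^2)\,e_k\times y\big),
\end{aligned}$$

and these three expressions add up to zero.

Thus $W=Z+w$ solves (12) if and only if

$$\partial_sw=L_0w+Vw+\mathcal N(w),\tag{13}$$

where

$$L_0=-1-y\cdot\nabla-\mathcal A,\qquad Vw=-[Z_0,w]-[w_0,Z],\qquad\mathcal N(w)=-[w_0,w]-\delta e^{-s}\Pi(Z+w).$$

Here $V$ is multiplication by a smooth matrix function, and

$$|\nabla^jZ|+|\nabla^jV|\le C_j(1+r)^{-1-j}\qquad\text{for all }j\ge0.\tag{14}$$

*Step 2: The linearized flow.* Let $\|V\|_\infty$ be the supremum of the operator norm of $V(y)$, and fix an integer $n\ge\max\{4,\|V\|_\infty+1\}$. Let $X$ be the completion of $C_c^\infty(\mathbb R^3;\mathbb R^{12})$ in the norm

$$\|w\|^2=\|\nabla w\|_{L^2}^2+\|\nabla^nw\|_{L^2}^2 .$$

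This Hilbert space embeds into $L^6\cap C_b^2$. By the Moser product estimate, multiplication is a bounded bilinear operation on $X$. By (14), $Z\in X$ and $V$ is bounded on $X$.

The operator $L_0$ generates the strongly continuous semigroup

$$(S_0(s)w)(y)=e^{-s}\big(e^{-(1-e^{-s})\mathcal A}w\big)(e^{-s}y).$$

It satisfies $\|\nabla^jS_0(s)w\|_{L^2}=e^{(1/2-j)s}\|\nabla^jw\|_{L^2}$. Differentiating at $s=0$ gives, on the domain of $L_0$,

$$(L_0w,w)_X=-\tfrac12\|\nabla w\|_{L^2}^2-(n-\tfrac12)\|\nabla^nw\|_{L^2}^2 .$$

Let $S(s)$ be the semigroup generated by $L_0+V$, and define

$$\mathcal Kw=\big(\nabla(Vw),\ \nabla^n(Vw)-V\nabla^nw\big).$$

We claim that $\mathcal K:X\to L^2$ is compact. It involves at most $n-1$ derivatives of $w$, so Rellich's theorem applies on each ball. Outside a large ball, the coefficients of the derivatives of $w$ are small in $L^\infty$, and the coefficients of $w\in L^6$ itself are small in $L^3$, by (14). This proves the claim.

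By the choice of $n$,

$$((L_0+V)w,w)_X\le-\tfrac12\|w\|^2+\|\mathcal Kw\|_{L^2}\|w\|\le-\tfrac14\|w\|^2+\|\mathcal Kw\|_{L^2}^2 .$$

Integrating in time and using the density of the domain, we obtain

$$\|S(1)w\|^2\le e^{-1/2}\|w\|^2+2\int_0^1\|\mathcal KS(\sigma)w\|_{L^2}^2\,d\sigma\qquad\text{for all }w\in X.\tag{15}$$

*Step 3: Spectral splitting.* Let $P_j$ be finite-rank orthogonal projections increasing to the identity. Unit vectors $w^j\in\ker P_j$ converge weakly to zero. For them, the integral in (15) tends to zero, by compactness of $\mathcal K$ and dominated convergence. Hence

$$\limsup_{j\to\infty}\|S(1)(I-P_j)\|\le e^{-1/4}.$$

The essential spectral radius of $S(1)$ is therefore at most $e^{-1/4}$. Its spectrum in $|z|>e^{-1/4}$ consists of isolated eigenvalues of finite algebraic multiplicity.

Choose $\omega\in(0,1/4)$ such that the circle $|z|=e^{-\omega}$ contains no spectrum. Let $P$ be the Riesz projection for the part of the spectrum outside this circle. It is real, has finite rank, and commutes with every $S(s)$. On $PX$, the semigroup extends to a group. By the spectral radius formula, there is $\gamma>0$ such that

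$$\|S(s)(I-P)\|\le Ce^{-(\omega+\gamma)s},\qquad\|S(-s)P\|\le Ce^{(\omega-\gamma)s},\qquad s\ge0.\tag{16}$$

The space $P(C_c^\infty)$ is dense in the finite-dimensional space $PX$, so the two coincide. We may thus fix a linear map $\mathcal E:PX\to C_c^\infty$ with $P\mathcal E=I$.

*Step 4: Fixed-point argument.* Let $\mathcal Y$ be the space of continuous functions $w:[0,\infty)\to X$ with $\|w\|_{\mathcal Y}=\sup_se^{\omega s}\|w(s)\|<\infty$. Since $\omega<1$,

$$\begin{aligned}
\|\mathcal N(w)\|_{\mathcal Y}&\le C\big(\|w\|_{\mathcal Y}^2+\delta+\delta\|w\|_{\mathcal Y}\big),\\
\|\mathcal N(w)-\mathcal N(\tilde w)\|_{\mathcal Y}&\le C\big(\|w\|_{\mathcal Y}+\|\tilde w\|_{\mathcal Y}+\delta\big)\|w-\tilde w\|_{\mathcal Y}.
\end{aligned}\tag{17}$$

Given $\psi\in X$, define

$$a(w)=-P\psi-\int_0^\infty S(-\sigma)P\mathcal N(w)(\sigma)\,d\sigma\in PX$$

and

$$\begin{aligned}
\mathcal T(w)(s)={}&S(s)(I-P)\big(\psi+\mathcal Ea(w)\big)+\int_0^sS(s-\sigma)(I-P)\mathcal N(w)(\sigma)\,d\sigma\\
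&-\int_s^\infty S(s-\sigma)P\mathcal N(w)(\sigma)\,d\sigma .
\end{aligned}$$

By (16),

$$\|\mathcal T(w)\|_{\mathcal Y}\le C\big(\|\psi\|+\|\mathcal N(w)\|_{\mathcal Y}\big),\qquad\|\mathcal T(w)-\mathcal T(\tilde w)\|_{\mathcal Y}\le C\|\mathcal N(w)-\mathcal N(\tilde w)\|_{\mathcal Y}.$$

In view of (17), there are $\delta_0,C_*>0$ such that, for $\|\psi\|\le\delta_0$ and $\delta\le\delta_0$, the map $\mathcal T$ is a contraction of the closed ball of radius $C_*\delta_0$ in $\mathcal Y$ into itself.

Let $w$ be the fixed point. Since $P(\psi+\mathcal Ea(w))=P\psi+a(w)$, the definition of $a(w)$ gives

$$w(s)=S(s)\big(\psi+\mathcal Ea(w)\big)+\int_0^sS(s-\sigma)\mathcal N(w)(\sigma)\,d\sigma .$$

So $w$ is a mild solution of (13), and hence a distributional one. Because $X\subset C_b^2$, the right-hand side of (13) is continuous and $w$ is a $C^1$ solution. Moreover,

$$\|w(s)\|_{L^\infty}\le Ce^{-\omega s}.\tag{18}$$

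*Step 5: Compact support and conclusion.* Let $\chi\in C_c^\infty(\mathbb R^3)$ equal one near the origin, and set $\chi_\rho=\chi(\cdot/\rho)$. By (14), $\|(1-\chi_\rho)Z\|\le C\rho^{-1/2}$ for $\rho\ge1$. Fix $\rho$ so large that $\psi=-(1-\chi_\rho)Z$ satisfies $\|\psi\|\le\delta_0/2$. Then

$$W(0)=\chi_\rho Z+\mathcal Ea(w)\in C_c^\infty .$$

Its support lies in a ball $|y|\le R-1$, where $R$ does not depend on $\delta$.

In the original variables, $f$ is a $C^1$ solution of (3) on $\mathbb R^3\times[0,T)$, and $f(0)$ is smooth and supported in $|x|\le(R-1)\delta\varepsilon$. We have

$$\varepsilon^2\partial_t|f|^2+\varepsilon\sum_k\partial_k\langle A_kf,f\rangle=-2|\Pi f|^2\le0,\qquad\Big\|\sum_k\xi_kA_k\Big\|=|\xi|.$$

Integration over backward cones shows that the support spreads with speed at most $1/\varepsilon$. It therefore stays in $|x|\le R\delta\varepsilon$, and $f\in C([0,T);H^n)$. By uniqueness and the continuation criterion of Section 1.2, $f$ is smooth for $t<T$. Estimate (18) is (8), and the blow-up rate follows from $\max|Z_0|=2$.

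If $R\delta\varepsilon<1/2$, the solution extends periodically to $\mathbb T^3$. For $d>3$, take it independent of $x_4,\dots,x_d$ and set $J_k=0$ for $k>3$. Finally, every nonabelian compact Lie algebra contains a subalgebra isomorphic to $(\mathbb R^3,\times)$, and (1) involves only the bracket. This completes the proof. ∎

**Remark 5.** In Step 5 we may add to $\psi$ any $\psi'\in C_c^\infty$ with $\|\psi'\|\le\delta_0/2$, at the price of enlarging $R$. No symmetry of $\psi'$ is required. Hence the blow-up persists under small smooth compactly supported perturbations of the data, after a correction in the fixed finite-dimensional space $\mathcal E(PX)$.

## Appendix A. A decay lemma

The following is the standard compactness step of partial regularity theory [GG]. We use the notation of Section 2.1.

**Lemma 6.** *There are $\eta>0$ and $\theta\in(0,1/4)$, depending only on $L,\mu,\mathfrak g,d$, with the following property. If $M$ is a smooth solution of (2) in $Q_r$ with $|M|\le L$ and $E(r)\le\eta$, then $E(\theta r)\le\theta E(r)$.*

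*Proof.* By scaling, we may assume $r=1$. Let $|b|\le L$, and let $u$ solve $\partial_tu=D(b)\Delta u$ in $Q_{1/2}$ with $\int_{Q_{1/2}}|u|^2\le|Q_1|$. Caccioppoli's inequality, applied to $u$ and its derivatives, and the Sobolev embedding bound $\nabla u$ and $\partial_tu$ in $Q_{1/4}$. Hence

$$\frac1{|Q_\theta|}\int_{Q_\theta}|u-u_{Q_\theta}|^2\le C_0\theta^2\qquad\text{for }\theta\le\tfrac14,\tag{19}$$

with $C_0$ independent of $b$ and $u$. Fix $\theta<1/4$ with $C_0\theta<1$.

Suppose that no $\eta$ works. Then there are solutions $M^j$ with $0<E_j(1)\to0$ and $E_j(\theta)>\theta E_j(1)$. Set

$$b_j=(M^j)_{Q_1},\qquad u^j=\frac{M^j-b_j}{E_j(1)^{1/2}}.$$

These functions satisfy $\partial_tu^j=\operatorname{div}(D(M^j)\nabla u^j)$ and $\int_{Q_1}|u^j|^2=|Q_1|$. By (5) and Caccioppoli's inequality, on $Q_{1/2}$ the sequence $u^j$ is bounded in $L^2_tH^1_x$ and $\partial_tu^j$ is bounded in $L^2_tH^{-1}_x$.

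By the Aubin–Lions lemma, a subsequence converges strongly in $L^2(Q_{1/2})$ to some $u$. We may also assume $b_j\to b$, so that $D(M^j)\to D(b)$ in $L^2(Q_1)$. The limit therefore solves $\partial_tu=D(b)\Delta u$. By strong convergence, the left-hand side of (19) is at least $\theta$. This contradicts $C_0\theta<1$. ∎
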